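\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ph}{\overline{\varphi}}
\newcommand{\Nb}{\overline{N}}
\newcommand{\Lb}{\overline{\Lambda}}
\DeclareMathOperator{\Lip}{Lip}

\title[A stopping time proof for generalised continued fractions]
{A stopping time proof of the Gaussian law for finite orbits of generalised continued fractions}
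\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the multidimensional Central Limit Theorem of Berth\'e, Cantrell, Lee and Pollicott for the digits of finite orbits of expanding Markov maps. Read from its end, a random finite expansion is close to a stopped Markov chain, and the martingale Central Limit Theorem applies to that chain. The comparison rests on a maximum principle. It uses no Dirichlet series, spectral perturbation, Tauberian theorem or method of moments, and it needs only a second moment of the logarithmic Jacobian. The counting asymptotic and the large deviation estimates are obtained along the way.
\end{abstract}

\maketitle

\section{Introduction}

The partial quotients of a typical rational number obey the same statistical laws as those of a typical real number. Hensley \cite{Hen} proved a Central Limit Theorem (CLT) for the length of the expansion, and Baladi--Vall\'ee \cite{BV} treated general costs using Dolgopyat estimates. Morris \cite{Mor} showed that these estimates can be avoided if no error term is sought.

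To take a concrete case, choose $p/q$ uniformly among the reduced fractions in $(0,1)$ with $2\log q<Q$, and let $N_j(p/q)$ be the number of its partial quotients equal to $j$. As $Q\to\infty$, any finite collection of the variables
\[
\frac{1}{\sqrt Q}\left(N_j(p/q)-\frac{12}{\pi^2}\log\Big(1+\frac1{j(j+2)}\Big)\log q\right)
\]
becomes jointly Gaussian. Berth\'e, Cantrell, Lee and Pollicott \cite{BCLP} developed the method of Morris to obtain such a law for a general class of Markov maps in any dimension, with the Brun and Jacobi--Perron algorithms as their main applications. The aim of this article is to give a simpler proof of their theorem.

\subsection{The setting}

Let $I\subset\R^m$ be compact, and scale Lebesgue measure $|\cdot|$ so that $|I|=1$. By a \emph{partition} we mean a family of disjoint non-empty open subsets of $I$ of total measure one. Let $\{I_j\}_{j\in J}$ be a finite or countable partition, and let $T$ map each $I_j$ diffeomorphically onto a subset of $I$, with inverse $h_j$. Elements of $J$ are called \emph{digits}. A word $u=u_n\cdots u_1$ of length $|u|=n$ defines an inverse branch and a \emph{weight},
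\[
h_u=h_{u_n}\circ\cdots\circ h_{u_1},\qquad w_u=-\log|\det Dh_u|.
\]
Thus $w_{vu}=w_v\circ h_u+w_u$. The empty word is allowed and has weight zero.

\begin{assumption}[\textbf{Markov}]\label{a:markov}
There are $M\ge1$, $0<\rho<1$ and a finite partition $\{P_a\}_{a\in A}$ with the following properties.
\begin{enumerate}
\item For every word $u$ and all $x,y$ in the domain of $h_u$,
\[
|h_u(x)-h_u(y)|\le M\rho^{|u|}|x-y|,\qquad |w_u(x)-w_u(y)|\le M|x-y|.
\]
\item Each $T(I_j)$ is the union of a null set and some of the $P_a$, and $h_j$ sends each of these $P_a$ into a single $P_b$.
\item For all $a,b\in A$, some $h_u$ with $|u|\ge1$ sends $P_a$ into $P_b$.
\end{enumerate}
\end{assumption}

This follows from the Markov assumption of \cite{BCLP}. Their distortion bound gives ours on taking logarithms. For (3), a point with an infinite expansion and a dense orbit visits $P_b$ and later $P_a$, and its digits in between form a suitable word.

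Let $K$ be the disjoint union of the compact sets $\overline{P_a}$, which we call \emph{pieces}. The digit $j$ is \emph{admissible} on $\overline{P_a}$ if $P_a\subset T(I_j)$, and then $h_j$ and $w_j$ extend continuously to that piece. A word $u$ is admissible at $x\in K$ if its digits can be applied in turn, so that $h_u(x)\in K$ is defined. Sums over digits or words always run over admissible ones. We call $(u,z)$ a \emph{periodic pair} if $|u|\ge1$ and $h_u(z)=z$ in $K$.

\begin{assumption}[\textbf{Non-arithmeticity}]\label{a:na}
No group $c\Z$, $c\in\R$, contains the weights $w_u(z)$ of all periodic pairs.
\end{assumption}

\begin{assumption}[\textbf{Second moment}]\label{a:mom}
We have $\sum_j|I_j|\log^2|I_j|<\infty$.
\end{assumption}

The proofs in \cite[Section 3]{BCLP} use the stronger condition
\begin{equation}\label{eq:exp}
\sum_j|I_j|^{\sigma}<\infty\quad\text{for some }\sigma<1,
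\end{equation}
which is what it means for their transfer operators to converge near $s=1$. It is not listed among their assumptions, but the CLT is false if no moment condition is imposed (see Section \ref{s:rem}).

For $x\in K$ and $Q\in\R$, let $X(x,Q)$ be the set of words $u$ admissible at $x$ with $w_u(x)<Q$. Fix any $x_0\in K$, and write $X_Q=X(x_0,Q)$ and $w(u)=w_u(x_0)$. The words in $X_Q$ are the expansions of the points $h_u(x_0)$ in the backward orbit of $x_0$. As in the generating series of \cite{BCLP}, a point is counted once for each expansion. One may also restrict the final digit, as is done there to make expansions unique (see Remark \ref{r:final}).

\subsection{The results}

Assumptions \ref{a:markov}--\ref{a:mom} are in force throughout. Let $\mu=g\,dx$ be the invariant probability measure given by Lemma \ref{l:density}, and put
\[
\kappa=\int\log|\det DT|\,d\mu,\qquad \Lambda_j=\frac{\mu(I_j)}{\kappa}.
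\]
We will see that these numbers are finite and positive. Let $N_j(u)$ be the number of occurrences of $j$ in $u$. We begin with the law of large numbers.

\begin{theorem}\label{t:lln}
As $Q\to\infty$ we have $\#X_Q\sim g(x_0)e^Q/\kappa$ and, for each $j\in J$,
\[
\frac1{\#X_Q}\sum_{u\in X_Q}\frac{N_j(u)}Q\longrightarrow\Lambda_j .
\]
\end{theorem}

Now fix distinct digits $j_1,\dots,j_d$. Set $\Nb=(N_{j_1},\dots,N_{j_d})$, $\Lb=(\Lambda_{j_1},\dots,\Lambda_{j_d})$ and
\[
\ph_u(x)=\Nb(u)-w_u(x)\Lb,\qquad \ph(u)=\ph_u(x_0).
\]

\begin{theorem}\label{t:ld}
Suppose that \eqref{eq:exp} holds. For every $\epsilon>0$, the proportion of $u\in X_Q$ with $|\ph(u)|>\epsilon Q$ or $|\Nb(u)-Q\Lb|>\epsilon Q$ decays exponentially in $Q$.
\end{theorem}

The main theorem is the following.

\begin{theorem}\label{t:clt}
Let $u$ be uniformly distributed on $X_Q$. As $Q\to\infty$, the vector $\ph(u)/\sqrt Q$ converges in law to a centred Gaussian vector. Its covariance matrix $\Sigma$ does not depend on $x_0$ and has the following properties.
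\begin{enumerate}[(i)]
\item For $t\in\R^d$, we have $\langle t,\Sigma t\rangle=0$ if and only if $\langle t,\ph_u(z)\rangle=0$ for all periodic pairs $(u,z)$.
\item $\Sigma$ is positive definite if $d=1$. It is also positive definite if $J$ is infinite and the words in Assumption \ref{a:markov}(3) can be chosen to avoid $j_1,\dots,j_d$.
\item Under \eqref{eq:exp}, we have $\Sigma=-\operatorname{Hess}_t\lambda(1,0)/\partial_s\lambda(1,0)$, where $\lambda(s,t)$ is the leading eigenvalue of $\Lc_{s,t}f=\sum_je^{-sw_j+\langle t,\ph_j\rangle}f\circ h_j$.
\end{enumerate}
\end{theorem}

When $\Sigma$ is positive definite, this says that
\[
\frac{\#\{u\in X_Q:\ph(u)/\sqrt Q\in U\}}{\#X_Q}\longrightarrow
\frac1{\sqrt{(2\pi)^d\det\Sigma}}\int_Ue^{-\frac12\langle y,\Sigma^{-1}y\rangle}\,dy
\]
for every Borel set $U\subset\R^d$ with Lebesgue null boundary. By Theorem \ref{t:lln} the variable $Q-w(u)$ is tight, so $\ph(u)$ may be replaced by $\Nb(u)-Q\Lb$. The statement in \cite[Section 1.2]{BCLP} allows all open sets $U$ and asserts positive definiteness unconditionally. Section \ref{s:rem} shows that both points need qualification.

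\subsection{An overview of the proofs}

The argument of \cite{BCLP} starts from quasi-compactness and analytic perturbation of $\Lc_{s,t}$. It continues a Dirichlet series to the line $\Re s=1$ and finds the poles of all its derivatives in $t$. Every mixed moment is then extracted by Delange's Tauberian theorem, with separate arguments according to parity.

We instead grow a word from right to left by a Markov chain, and stop when its weight reaches $Q-Q^{1/4}$. The number of ways to complete a stopped word to an element of $X_Q$ is asymptotically proportional to its probability under the chain. The completion changes $\ph$ by only $O(Q^{1/4})$. It is therefore enough to prove the CLT for the stopped chain, along which $\ph$ is a martingale up to a bounded error. A single maximum principle, Lemma \ref{l:max}, gives both the number of completions and the martingale. The only distributional limit theorem used in the proof is the classical CLT for martingales.

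The ingredients have a history. The counting asymptotic is a renewal theorem of the kind proved by Kesten \cite{Kes}, Lalley \cite{Lal} and Kesseb\"ohmer--Kombrink \cite{KK}. We prove it directly by Feller's method \cite[Chapter XI]{Fel}, in which Lemma \ref{l:max} plays the part of the Choquet--Deny lemma; Kesten uses a lemma of the same type. The martingale is that of Gordin--Lif\v{s}ic \cite{GL}. Janson \cite{Jan} counts words by a change of measure and renewal theory when the letters are independent. Counting measures on groups are compared with Markov chains in \cite{CF,GTT}. For conformal systems, counting CLTs were obtained by spectral methods by Pollicott--Urba\'nski \cite{PU}. Very recently Kim--Lee \cite{KL} proved a CLT for a fixed denominator. They also use martingales at stopping times, together with arithmetic estimates specific to classical continued fractions. Our contribution is the reduction in Proposition \ref{p:compare} and the resulting elementary proof in the generality of \cite{BCLP}. Like \cite{Mor,BCLP}, we obtain no rate of convergence.

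Section \ref{s:ex} discusses examples and is not needed afterwards. Section \ref{s:op} constructs the chain and the martingale, and Section \ref{s:proofs} proves the theorems.

\section{Application: Examples}\label{s:ex}

\subsection{Continued fractions}

For the Gauss map, $h_j(x)=1/(j+x)$ and there is one piece. In terms of the denominators of the convergents, $|h_u'(x)|=(q_{n-1}x+q_n)^{-2}$, which gives Assumption \ref{a:markov}. The fixed point of $h_j$ has weight $2\log\big((j+\sqrt{j^2+4})/2\big)$. Consecutive differences of these weights are positive and tend to zero, which gives Assumption \ref{a:na}. Condition \eqref{eq:exp} holds for $\sigma>1/2$.

Take $x_0=0$ and require the final digit to be at least $2$. Words then correspond to reduced fractions $p/q\in(0,1)$, with weight $2\log q$. Since $g(x)=1/((1+x)\log2)$ and $\kappa=\pi^2/(6\log2)$, we obtain the law stated in the introduction. It is non-degenerate by Theorem \ref{t:clt}(ii).

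\subsection{Multidimensional continued fractions}

For the Markov and Non-arithmeticity assumptions in the next two examples we refer to \cite[Section 2.2]{BCLP}. Here we check \eqref{eq:exp} and non-degeneracy.

Brun's algorithm has $m$ full branches for each partial quotient $j\ge1$, with Jacobians comparable to $j^{-m-1}$. So \eqref{eq:exp} holds and Theorem \ref{t:clt}(ii) applies. The counts of distinct partial quotients are sums over disjoint sets of digits, so their joint limit is also non-degenerate.

The Jacobi--Perron digits are integer vectors $\mathbf a$ with $0\le a_i\le a_m$ and $a_m\ge1$, and
\[
h_{\mathbf a}(x)=\frac{(1,\,x_1+a_1,\dots,x_{m-1}+a_{m-1})}{x_m+a_m}.
\]
The Jacobian is comparable to $a_m^{-m-1}$, so \eqref{eq:exp} holds for $\sigma>m/(m+1)$. The pieces are determined by the order of the coordinates. Hence both admissibility and the piece containing $h_{\mathbf a}(x)$ depend only on the order of $1,x_1+a_1,\dots,x_m+a_m$. For $x\in(0,1)^m$, this order is unchanged when $\mathbf a$ is multiplied by a positive integer. Any finite set of digits can therefore be avoided, and Theorem \ref{t:clt}(ii) applies again.

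\subsection{Remarks}\label{s:rem}

The following examples explain the three places where Theorem \ref{t:clt} is worded more cautiously than the statement in \cite{BCLP}.

\emph{Degeneracy can occur.} Let $T$ have two full affine branches on intervals of lengths $1/3$ and $2/3$. All the assumptions hold. But $w=N_1\log3+N_2\log(3/2)$, so for $d=2$ the vector $\ph$ is always orthogonal to $(\log 3,\log(3/2))$. A criterion like Theorem \ref{t:clt}(i) appears at the end of \cite[Section 3]{BCLP}.

\emph{The boundary of $U$ matters.} The values $\ph(u)/\sqrt Q$ with $Q\in\N$ form a countable set, and so lie in an open set of arbitrarily small Lebesgue measure.

\emph{A moment condition is needed.} Take full affine branches with $|I_j|$ proportional to $1/(j\log^{5/2}j)$, $j\ge2$, and let $d=1$. Assumptions \ref{a:markov} and \ref{a:na} hold, and $\sum_j|I_j|\log(1/|I_j|)<\infty$. This is all that the proofs of Propositions \ref{p:count} and \ref{p:compare} use. In their notation, $\ph(W_n)$ is a centred random walk whose steps have tails asymptotic to a multiple of $r^{-3/2}$, and $\tau/Q\to1/\kappa$. By the stable form of Anscombe's theorem \cite[Chapter 1]{Gut}, $\ph(W_\tau)/Q^{2/3}$ has a non-degenerate stable limit. Proposition \ref{p:compare} then shows that $\ph(u)/\sqrt Q$ is not tight.

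\section{Elementary properties of the transfer operator}\label{s:op}

Let $B$ be the Banach algebra of real functions on $K$ that are Lipschitz on each piece, with norm $\|f\|=\|f\|_\infty+\Lip(f)$. Distances are only ever measured within a piece. The letter $C$ denotes positive constants that may change from line to line, and are independent of points, words, $n$ and $Q$. Put $\ell_j=1-\log|I_j|$. Then
\begin{equation}\label{eq:basic}
w_u\ge|u|/C-C,\qquad |w_j-\ell_j|\le C.
\end{equation}
The first bound holds because $e^{-w_u}\le(M\rho^{|u|})^m$. The second holds because $|I_j|=\int_{T(I_j)}e^{-w_j}dx$, where $w_j$ has uniformly bounded oscillation and $|T(I_j)|\ge\min_a|P_a|$.

The transfer operator $\Lc f=\sum_je^{-w_j}f\circ h_j$ preserves Lebesgue integrals, by a change of variables. We recall the classical construction of its fixed point.

\begin{lemma}\label{l:density}
There is a strictly positive $g\in B$ with $\Lc g=g$ and $\int g\,dx=1$.
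\end{lemma}

\begin{proof}
Each function $f=\Lc^n1=\sum_{|u|=n}e^{-w_u}$ has integral one and satisfies $f(x)\le e^{M|x-y|}f(y)$. These functions are therefore bounded in $B$. By the Arzel\`a--Ascoli theorem, a subsequence of $\frac1n\sum_{k<n}\Lc^k1$ converges uniformly to some $g\in B$, and $\Lc g=g$. The limit has integral one and satisfies the same inequality, so it is positive on some piece. Since $g\ge e^{-w_u}g\circ h_u$, Assumption \ref{a:markov}(3) makes it positive on every piece.
\end{proof}

Define
\begin{equation}\label{eq:p}
p_u(x)=e^{-w_u(x)}\frac{g(h_ux)}{g(x)},\qquad \Mc f=\sum_jp_j\,f\circ h_j=\frac{\Lc(gf)}g,
\end{equation}
with $p_u=0$ where $u$ is not admissible. Then $\Mc1=1$ and $\mu(\Mc f)=\mu(f)$. The functions $\log p_u$ are uniformly Lipschitz, so
\begin{equation}\label{eq:plip}
|p_u(x)-p_u(y)|\le Cp_u(x)|x-y|,\qquad \|p_j\|\le C|I_j|.
\end{equation}

The operator $\Mc$ describes a Markov chain. Start from $\xi_0=x$. At step $n\ge1$, choose the digit $\omega_n=j$ with probability $p_j(\xi_{n-1})$ and move to $\xi_n=h_j(\xi_{n-1})$. Write
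\[
W_n=\omega_n\cdots\omega_1,\qquad S_n=w_{W_n}(x),
\]
so that $\PP_x(W_n=u)=p_u(x)$ when $|u|=n$. We drop the subscript from $\PP_x$ and $\E_x$ when $x=x_0$. By \eqref{eq:basic} we have $S_{n+k}-S_n\ge k/C-C$, and hence
\begin{equation}\label{eq:visits}
\#\{n:r\le S_n<r+1\}\le C\quad\text{for every }r\in\R.
\end{equation}

\begin{lemma}\label{l:dom}
Every set $E\subset X(x,Q)$ satisfies $\#E\le Ce^Q\,\PP_x(W_n\in E\text{ for some }n)$.
\end{lemma}

\begin{proof}
By \eqref{eq:p}, $\#E=\E_x\sum_{n\ge0}\one_E(W_n)e^{S_n}g(x)/g(\xi_n)$. By \eqref{eq:visits}, the sum of $e^{S_n}$ over all $n$ with $S_n<Q$ is at most $Ce^Q$.
\end{proof}

We come to the maximum principle. Call $F:K\times\R\to\R$ \emph{harmonic} if it is bounded, Lipschitz and satisfies
\[
F(x,r)=\sum_jp_j(x)F\big(h_jx,\,r-w_j(x)\big).
\]
By Arzel\`a--Ascoli and dominated convergence, any sequence of translates $F(\cdot,r_k+\cdot)$ has a subsequence converging locally uniformly to a harmonic function.

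\begin{lemma}\label{l:max}
Every harmonic function is constant. In particular, so is every $f\in B$ with $\Mc f=f$.
\end{lemma}

\begin{proof}
Fix a periodic pair $(u,z)$ and put $c=w_u(z)$. Given $x\in K$, choose $v$ so that $h_vx$ lies in the piece of $z$, and set $y_n=h_{u^nv}(x)$ and $s_n=-w_{u^nv}(x)$. Then $y_n\to z$ and $s_n-s_{n+1}=w_u(y_n)\to c$. Admissible digits have positive probability. So a harmonic function that attains its supremum at $(x,0)$ also attains it at every $(y_n,s_n)$.

Let $F$ be harmonic. Then so is $G(x,r)=F(x,r+c)-F(x,r)$. Let $\gamma=\sup G$, and choose $(x_k,r_k)$ with $G(x_k,r_k)\to\gamma$. Along a subsequence, $x_k\to x$ and the translates of $F$ and $G$ by $r_k$ converge to harmonic functions $F_*$ and $G_*$. We have $G_*\le\gamma=G_*(x,0)$, and therefore
\[
F_*(y_n,s_n)-F_*(y_{n+1},s_{n+1})=G_*(y_{n+1},s_{n+1})+o(1)=\gamma+o(1).
\]
As $F_*$ is bounded, $\gamma=0$. The same argument applies to $-F$, so $G=0$.

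The periods of $F$ in the variable $r$ thus form a closed subgroup of $\R$ containing the weight of every periodic pair. By Assumption \ref{a:na}, $F$ does not depend on $r$. It then attains its maximum at some $x\in K$, hence at the points $y_n$, and hence at $z$. Its minimum is attained at $z$ for the same reason.
\end{proof}

\begin{lemma}\label{l:poisson}
The operator $1-\Mc$ is invertible on $B_0=\{f\in B:\mu(f)=0\}$.
\end{lemma}

\begin{proof}
From $\Mc^nf=\sum_{|u|=n}p_u\,f\circ h_u$ and \eqref{eq:plip} we get the Doeblin--Fortet inequality
\[
\|\Mc^nf\|\le M\rho^n\|f\|+C\|f\|_\infty .
\]
So the averages $A_n=\frac1n\sum_{k<n}\Mc^k$ are uniformly bounded on $B_0$. Take any sequence $f_n$ in the unit ball of $B_0$. Since $\|(1-\Mc)A_nf_n\|_\infty\le2/n$, every uniform limit point of $A_nf_n$ is an $\Mc$-invariant element of $B_0$, and is zero by Lemma \ref{l:max}. By Arzel\`a--Ascoli, $\|A_nf_n\|_\infty\to0$, and the inequality above gives $\|\Mc^nA_nf_n\|\to0$.

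Thus $\Mc^nA_n$ has norm less than one on $B_0$ for large $n$, and $1-\Mc^nA_n$ is invertible. This operator is a polynomial in $\Mc$ divisible by $1-\Mc$, so $1-\Mc$ is invertible too.
\end{proof}

\begin{proposition}\label{p:mart}
Let $f_j\in B$ satisfy $\|f_j\|\le C\ell_j$ for $j\in J$, and put $[f]=\mu(\sum_jp_jf_j)$. There is $\chi\in B$ such that the functions $D_j=f_j-[f]+\chi\circ h_j-\chi$ satisfy $\sum_jp_jD_j=0$ and $\|D_j\|\le C\ell_j$. Moreover $Y_n=\sum_{k=1}^nD_{\omega_k}(\xi_{k-1})$ is a martingale, $Y_n/n\to0$ almost surely, and
\[
\Big|\sum_{k=1}^nf_{\omega_k}(\xi_{k-1})-n[f]-Y_n\Big|\le2\|\chi\|_\infty .
\]
\end{proposition}

Here functions indexed by $j$ are set to zero where $j$ is not admissible.

\begin{proof}
The series $\sum_jp_jf_j$ converges in $B$ by \eqref{eq:plip}. Use Lemma \ref{l:poisson} to solve $(1-\Mc)\chi=\sum_jp_jf_j-[f]$. This equation says that $\sum_jp_jD_j=0$, so $Y_n$ is a martingale. The last inequality follows by telescoping. The increments of $Y_n$ have variance at most $C\sum_j|I_j|\ell_j^2<\infty$. Hence $\sum_k(Y_k-Y_{k-1})/k$ converges almost surely, and $Y_n/n\to0$ by Kronecker's lemma.
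\end{proof}

A change of variables gives $[f]=\sum_j\int_{I_j}f_j\circ T\,d\mu$. Taking $f_j=w_j$, we find that
\begin{equation}\label{eq:slln}
S_n/n\to\kappa\quad\text{almost surely},
\end{equation}
and $\kappa>0$ by \eqref{eq:basic}. Next take $f_j=\ph_j$, one coordinate at a time. Then $[f]=0$ by the choice of $\Lb$. From now on $\chi$, $D_j$ and $Y_n$ denote the resulting $\R^d$-valued objects for the chain started at $x_0$. Thus
\begin{equation}\label{eq:approx}
|\ph(W_n)-Y_n|\le C,
\end{equation}
and we define
\begin{equation}\label{eq:Sigma}
\Sigma=\frac1\kappa\int\sum_jp_j\,D_jD_j^{\mathsf T}\,d\mu .
\end{equation}

\section{Proofs of the main results}\label{s:proofs}

\subsection{Law of large numbers}

We first count words, uniformly in the base point. Put
\[
Z(x,r)=\frac{\#X(x,r)}{g(x)e^r}.
\]
This function is bounded by Lemma \ref{l:dom}, and it vanishes for $r\le-C$.

\begin{proposition}\label{p:count}
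As $r\to\infty$, we have $Z(x,r)\to1/\kappa$ uniformly in $x\in K$.
\end{proposition}

\begin{proof}
Sorting non-empty words by their rightmost digit gives
\begin{equation}\label{eq:renewal}
Z(x,r)=\frac{b(r)}{g(x)}+\sum_jp_j(x)Z\big(h_jx,\,r-w_j(x)\big),\qquad b(r)=e^{-r}\one_{\{r>0\}}.
\end{equation}
Fix $\delta>0$, and let $Z_\delta(x,r)$ and $b_\delta(r)$ be the averages of $Z(x,\cdot)$ and $b$ over $[r,r+\delta]$. They satisfy the same equation. The function $Z_\delta$ is bounded and Lipschitz in $r$. It is also Lipschitz in $x$, because the inclusion $X(x,r)\subset X(y,r+M|x-y|)$ gives
\[
Z_\delta(x,r)\le e^{C|x-y|}Z_\delta(y,r+M|x-y|).
\]
So every sequence $r_k\to\infty$ has a subsequence along which $Z_\delta(\cdot,r_k+\cdot)$ converges locally uniformly. The limit is harmonic, and equals a constant $c$ by Lemma \ref{l:max}.

To find $c$, integrate the equation for $Z_\delta$ over $K\times(-\infty,r_k]$ against $d\mu\,dr$. Applying $\mu(f)=\mu(\Mc f)$ to the left side and subtracting, we obtain
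\[
\int\sum_jp_j(x)\int_{r_k-w_j(x)}^{r_k}Z_\delta(h_jx,r)\,dr\,d\mu(x)=\int_{-\infty}^{r_k}b_\delta(r)\,dr .
\]
The $j$th summand is bounded in modulus by $C|I_j|\ell_j$, so dominated convergence gives $c\kappa=1$. Hence $Z_\delta(x,r)\to1/\kappa$ uniformly in $x$. Finally, $e^rZ(x,r)$ is non-decreasing in $r$, so
\[
e^{-\delta}Z_\delta(x,r-\delta)\le Z(x,r)\le e^\delta Z_\delta(x,r).
\]
Let $r\to\infty$ and then $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lln}]
The asymptotic for $\#X_Q$ is Proposition \ref{p:count} at $x_0$. For large $Q$, words in $X_Q$ have length at most $CQ$, so Lemma \ref{l:dom} and \eqref{eq:approx} give
\begin{equation}\label{eq:dev}
\frac{\#\{u\in X_Q:|\ph(u)|>\epsilon Q\}}{\#X_Q}\le C\,\PP\Big(\max_{n\le CQ}|Y_n|>\frac{\epsilon Q}2\Big).
\end{equation}
The right side tends to zero, because $Y_n/n\to0$ almost surely. Also
\begin{equation}\label{eq:light}
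\#X_{(1-\epsilon)Q}\le Ce^{-\epsilon Q}\,\#X_Q .
\end{equation}
Hence $\Nb(u)/Q\to\Lb$ in probability. These vectors are bounded, so their means converge as well.
\end{proof}

\subsection{Large deviations}

\begin{proof}[Proof of Theorem \ref{t:ld}]
By \eqref{eq:dev} and \eqref{eq:light}, it suffices to show that $\PP(\langle t,Y_n\rangle>\epsilon Q)$ is exponentially small, uniformly in $n\le CQ$, for each unit vector $t$ and each $\epsilon>0$. Use $e^y\le1+y+y^2e^{|y|}$ and $\sum_jp_jD_j=0$. For small $\eta>0$, condition \eqref{eq:exp} gives
\[
\sum_jp_je^{\eta\langle t,D_j\rangle}\le1+C\eta^2\sum_j|I_j|\ell_j^2e^{C\eta\ell_j}\le e^{C\eta^2}.
\]
So $\E e^{\eta\langle t,Y_n\rangle}\le e^{C\eta^2n}$, and the probability in question is at most $e^{(C\eta^2-\epsilon\eta)Q}$. Take $\eta<\epsilon/C$.
\end{proof}

\subsection{Reduction to a stopped chain}

For large $Q$, set
\[
R=Q^{1/4},\qquad \tau=\min\{n:S_n\ge Q-R\}.
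\]
By \eqref{eq:basic} we have $1\le\tau\le CQ$.

\begin{proposition}\label{p:compare}
For every bounded Lipschitz function $\Phi:\R^d\to\R$, as $Q\to\infty$,
\[
\frac1{\#X_Q}\sum_{u\in X_Q}\Phi\Big(\frac{\ph(u)}{\sqrt Q}\Big)=\E\,\Phi\Big(\frac{\ph(W_\tau)}{\sqrt Q}\Big)+o(1).
\]
\end{proposition}

\begin{proof}
All but $O(e^{Q-R})$ words in $X_Q$ have a suffix of weight at least $Q-R$. Write such a word as $vu$, where $u$ is the shortest such suffix. Then $u$ ranges over the possible values of $W_\tau$, and $v$ ranges over $X(h_ux_0,Q-w(u))$. The word $v$ has weight less than $R$, so $\ph(vu)=\ph(u)+O(R)$ by \eqref{eq:basic}. By \eqref{eq:p}, the number of choices of $v$ for a given $u$ is exactly
\[
g(x_0)e^Q\,p_u(x_0)\,Z\big(h_ux_0,\,Q-w(u)\big).
\]
Since $p_u(x_0)=\PP(W_\tau=u)$, summing over $u$ shows that
\[
\frac1{g(x_0)e^Q}\sum_{u\in X_Q}\Phi\Big(\frac{\ph(u)}{\sqrt Q}\Big)
=\E\Big[Z(\xi_\tau,Q-S_\tau)\,\Phi\Big(\frac{\ph(W_\tau)}{\sqrt Q}\Big)\Big]+O\Big(e^{-R}+\frac R{\sqrt Q}\Big).
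\]
By Proposition \ref{p:count} and the boundedness of $Z$, it remains to check that $Q-S_\tau\to\infty$ in probability.

Let $\theta(r)=\sup_x\PP_x(S_1>r)$. This function is non-increasing and at most $C\sum_{\ell_j>r-C}|I_j|$. As $\sum_j|I_j|\ell_j<\infty$, it is summable over $r\in\N$. If $S_\tau>Q-R/2$, then for some integer $i\ge0$ the sequence $S_n$ makes a jump larger than $R/2+i$ from the interval $[Q-R-i-1,Q-R-i)$. The Markov property and \eqref{eq:visits} now give
\[
\PP(Q-S_\tau<R/2)\le C\sum_{i\ge0}\theta(R/2+i)\longrightarrow0. \qedhere
\]
\end{proof}

\subsection{Deducing the Central Limit Theorem}

We use the martingale CLT in the following standard form \cite[Corollary 3.1]{HH}.

\begin{theorem}\label{t:mclt}
For each $Q$, let $(\zeta_{Q,k})_k$ be a finite sequence of square integrable martingale differences for a fixed filtration $(\mathcal F_k)$. Let $\varsigma\ge0$ be a constant. Suppose that for every $\epsilon>0$, in probability as $Q\to\infty$,
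\[
\sum_k\E[\zeta_{Q,k}^2\mid\mathcal F_{k-1}]\to\varsigma^2,\qquad
\sum_k\E[\zeta_{Q,k}^2\one_{\{|\zeta_{Q,k}|>\epsilon\}}\mid\mathcal F_{k-1}]\to0 .
\]
Then $\sum_k\zeta_{Q,k}$ converges in law to a centred Gaussian of variance $\varsigma^2$.
\end{theorem}

\begin{proof}[Proof of the convergence in Theorem \ref{t:clt}]
Fix a unit vector $t\in\R^d$, and let $\mathcal F_k$ be generated by $\omega_1,\dots,\omega_k$. The variables
\[
\zeta_{Q,k}=Q^{-1/2}\langle t,Y_k-Y_{k-1}\rangle\one_{\{k\le\tau\}},\qquad 1\le k\le CQ,
\]
are martingale differences with sum $\langle t,Y_\tau\rangle/\sqrt Q$.

From $S_{\tau-1}<Q-R\le S_\tau$ and \eqref{eq:slln} we get $\tau/Q\to1/\kappa$ almost surely. The function $V=\sum_jp_j\langle t,D_j\rangle^2$ belongs to $B$ by Assumption \ref{a:mom}. Proposition \ref{p:mart} with $f_j=V$ then shows that the first sum in Theorem \ref{t:mclt} satisfies
\[
\frac1Q\sum_{k<\tau}V(\xi_k)\longrightarrow\frac{\mu(V)}\kappa=\langle t,\Sigma t\rangle\quad\text{almost surely}.
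\]
The second sum is at most $C\sum_{C\ell_j>\epsilon\sqrt Q}|I_j|\ell_j^2$, which tends to zero. By the Cram\'er--Wold device, $Y_\tau/\sqrt Q$ converges in law to the centred Gaussian with covariance $\Sigma$. Now apply \eqref{eq:approx} and Proposition \ref{p:compare}.
\end{proof}

\begin{remark}\label{r:final}
Suppose that the rightmost digit is required to lie in a non-empty set $J^\sharp$ of digits admissible at $x_0$. The words of $X_Q$ ending in $j$ are the words $vj$ with $v\in X(h_jx_0,Q-w_j(x_0))$. For fixed $j$, the results at the base point $h_jx_0$ apply to this class, since $Q$, $w$ and $\Nb$ are only shifted by constants. The class has at most $C|I_j|e^Q$ elements, so we may sum over $j\in J^\sharp$ by dominated convergence. Theorems \ref{t:lln} and \ref{t:clt} therefore persist, with the counting constant multiplied by $\sum_{j\in J^\sharp}p_j(x_0)$. Theorem \ref{t:ld} passes to any subset of positive proportion.
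\end{remark}

\subsection{The covariance matrix}

It remains to read off the properties of $\Sigma$ from \eqref{eq:Sigma}.

\begin{proof}[Proof of Theorem \ref{t:clt}(i)--(iii)]
(i) Suppose that $\langle t,\Sigma t\rangle=0$. Since $\mu$ has full support in $K$, each continuous function $\langle t,D_j\rangle$ vanishes identically. When these are summed along a periodic pair $(u,z)$, the terms in $\chi$ cancel and leave $\langle t,\ph_u(z)\rangle=0$.

Conversely, suppose that this holds for all periodic pairs, and let $u$ be admissible at $x_0$. By Assumption \ref{a:markov}(3) there is a word $v$, from a fixed finite list, such that $h_{vu}$ maps the piece of $x_0$ into itself. An iterate of this map is a contraction, so the map has a fixed point $z$. Assumption \ref{a:markov}(1) gives $\ph(u)=\ph_{vu}(z)+O(1)$. Thus $\langle t,\ph(u)\rangle$ is bounded, and the limiting variance $\langle t,\Sigma t\rangle$ is zero.

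(ii) If $d=1$ and $\Sigma=0$, then by (i) all weights of periodic pairs lie in $\Lambda_{j_1}^{-1}\Z$, contrary to Assumption \ref{a:na}. In the second case, let $\langle t,\Sigma t\rangle=0$. The identities $\langle t,D_j\rangle=0$ show that $\langle t,\Lb\rangle w_j$ is bounded uniformly in $j$. As $J$ is infinite, the $\ell_j$ are unbounded, so $\langle t,\Lb\rangle=0$. For each $i$, the hypothesis provides a periodic pair whose word contains $j_i$ once and none of the other chosen digits. Then (i) gives $t_i=0$.

(iii) Conjugating $\Lc_{s,t}$ by multiplication by $ge^{\langle t,\chi\rangle}$ gives the operator
\[
\Mc_{s,t}f=\sum_jp_j\,e^{(1-s)w_j+\langle t,D_j\rangle}f\circ h_j .
\]
Its $j$th term has norm at most $C|I_j|e^{C(|s-1|+|t|)\ell_j}$, also for complex parameters. By \eqref{eq:exp}, it is therefore analytic near $(s,t)=(1,0)$. Consider the equation $\Mc_{s,t}(1+f)=\lambda(1+f)$ for $(\lambda,f)\in\R\times B_0$. At $(s,t)=(1,0)$ it has the solution $\lambda=1$, $f=0$. Its linearisation there, $(\dot\lambda,\dot f)\mapsto(\Mc-1)\dot f-\dot\lambda$, is invertible by Lemma \ref{l:poisson}. The implicit function theorem gives an analytic solution nearby, and $\lambda$ is the leading eigenvalue because $1+f>0$.

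We have $\Mc_{1,t}1=1+O(|t|^2)$ in $B$, since $\sum_jp_jD_j=0$. Hence $f=O(|s-1|+|t|^2)$. Integrating the eigenvalue equation gives $\lambda=\mu(\Mc_{s,t}1)+\mu\big((\Mc_{s,t}-\Mc)f\big)$, and so
\[
\lambda(s,0)=1-\kappa(s-1)+O(|s-1|^2),\qquad
\lambda(1,t)=1+\frac\kappa2\langle t,\Sigma t\rangle+O(|t|^3). \qedhere
\]
\end{proof}

\end{document}
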